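\documentclass[11pt,a4paper]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amsthm,amssymb,booktabs}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{claim}[theorem]{Claim}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem*{question}{Question}
\numberwithin{equation}{section}

\newcommand{\E}{\mathbb{E}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\zo}{\{0,1\}}

\title{Too Hot to Deal:\\[0.2em]
A Short Proof for Card Guessing with Limited Memory}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
A Dealer plays out a deck of $n$ distinct cards, and a Guesser who has $m$ bits
of memory tries to name each card before it is shown. Menuhin and Naor proved
that an efficient adaptive Dealer can hold the expected number of correct
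guesses to $\ln m+2\ln\log n+O(1)$. Their proof divides the game into epochs
and turns the Guesser into a compression scheme for sets.

We give a proof of about one page, with neither epochs nor an encoding. Our
Dealer keeps a counter for each card, and postpones a card to the end of the
game once its counter is too high. We obtain the following:
\begin{enumerate}
\item An efficient adaptive Dealer who holds every $m$-bit Guesser to
$\ln m+11$. This is optimal up to the additive constant.
\item An efficient adaptive Dealer who achieves the original bound
$\ln m+2\ln\log n+O(1)$ without knowing $m$.
\item A proof in a few lines of the known $O(\sqrt m)$ bound against a shuffled
deck.
\end{enumerate}
All three rest on one elementary inequality, which we prove in full.
\end{abstract}

\section{Introduction}

\begin{flushright}
\emph{``It's a poor sort of memory that only works backwards''}\\
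Lewis Carroll, \emph{Through the Looking-Glass}, 1871
\end{flushright}

A Dealer lays down the cards $1,\dots,n$ one at a time, in an order of his
choice. Before each card is turned over, a Guesser tries to name it. Her score
is the number of times she succeeds.

If she remembers everything, she can secure about $\ln n$ points in expectation.
Menuhin and Naor~\cite{MN22} asked what she can do with $m$ bits, and found that
the answer depends on whether the Dealer listens to her. If the order is fixed
in advance, $O(\log^2 n)$ bits already give $\Omega(\log n)$ points. Their main
theorem says that a Dealer who reacts to past guesses can hold her to
$\ln m+2\ln\log n+O(1)$. The game is thus a natural streaming problem in which
an adaptive adversary is far stronger than an oblivious one. The purpose of this
paper is to give a short proof of that theorem.

\subsection{Our Results}

The short proof also gives a better bound. Throughout, $m\ge1$ is an integer,
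and the Guesser has unlimited time and unlimited free randomness.

\begin{theorem}[Main theorem]\label{thm:main}
For all $n$ and $m$ there is an efficient adaptive Dealer against whom every
Guesser with $m$ bits of memory has expected score at most $\ln m+11$.
\end{theorem}

For $m\le n$, a simple Guesser from~\cite{MN22} scores at least $\ln m$ against
every Dealer (see Section~\ref{sec:game}). So the value of the game is
$\ln m+O(1)$, with no dependence on $n$.

The other two impossibility results of~\cite{MN22} follow by the same method.
Call a Dealer \emph{universal} if his strategy does not depend on $m$.

\begin{theorem}\label{thm:universal}
For $n\ge3$ there is an efficient universal Dealer against whom, for every $m$,
every Guesser with $m$ bits of memory has expected score at most
$\ln m+2\ln\lceil\log n\rceil+11$.
\end{theorem}

\begin{theorem}\label{thm:random}
Against a uniformly shuffled deck, every Guesser with $m$ bits of memory has
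expected score at most $1+\min\{\ln n,\,2\sqrt{m\ln 2+1}\}$.
\end{theorem}

Table~\ref{tab:results} compares the bounds. Our adaptive Dealers differ from
those of~\cite{MN22}, and no result of that paper is used in our proofs.

\begin{table}[h]
\centering
\caption{Upper bounds on the expected score of an $m$-bit Guesser.}
\label{tab:results}
\smallskip
\begin{tabular}{@{}lll@{}}
\toprule
Dealer & Menuhin and Naor~\cite{MN22} & This paper\\
\midrule
Random shuffle & $O(\min\{\ln n,\sqrt m\})$ & the same\\
Adaptive & $\ln m+2\ln\log n+O(1)$ & $\ln m+11$\\
Adaptive, universal & $(1+o(1))\ln m+8\ln\log n+O(1)$ & $\ln m+2\ln\log n+O(1)$\\
\bottomrule
\end{tabular}
\end{table}

\subsection{Our Approaches and Techniques}

The Dealer of~\cite{MN22} withholds a card as soon as it is guessed. Withheld
cards accumulate quickly, so he has to return them to play at the end of each
epoch. As a result, the order of the deck becomes entangled with the guesses.
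Much of the original proof goes into showing that a decoder who knows only part
of the deck can nevertheless replay the game.

Our Dealer withholds so few cards that he can leave them all for the end. He
shuffles, and plays the first half of the deck as it lies. After that, a guess
made at the $s$th card from the bottom adds $1/s$ to the \emph{heat} of the
guessed card. A card that comes up with heat at least $1/m$ is set aside. The
cards are therefore inspected in the order of the original shuffle, whatever the
Guesser does.

The analysis follows a single quantity $W$, the total heat that the cards carry
when they come up. It controls both the score and the number of cards set aside.
Without any memory of the first half, the Guesser can only expect $W\le1$. Each
bit of memory is worth at most as much as the heat of one card, which is
$O(1/m)$. Hence $\E W=O(1)$. She therefore scores $O(1)$ until the final
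shuffle, and that shuffle has only $O(m)$ cards in expectation.

\subsection{Related Work}

\paragraph{Card guessing.}
Guessing with feedback was studied by Diaconis and Graham~\cite{DG81}, and
Spiro~\cite{Spiro22} considered an adversarial shuffler facing a Guesser with
full memory. The closest work is~\cite{MN22}, to which we owe the model and two
ideas. One is the outline of the Dealer: open at random, postpone guessed cards,
and finish with a shuffle. The other is to fix the Guesser's coins and restart
her from a single memory state, paying for the $m$ bits only once. What we add
is the heat rule and its analysis. A later paper of Menuhin and Naor~\cite{MN25}
limits the memory of the Dealer instead. We know of no other proof of the
adaptive bound.

\paragraph{Adversarial streams.}
Chakrabarti, Ghosh and Stoeckl~\cite{CGS22} showed that a short message cannot
identify many elements outside a given set. This underlies lower bounds for
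finding an item missing from an adaptive stream~\cite{Stoeckl23,CS23}. The
adversary there may repeat the algorithm's outputs back to it, whereas a Dealer
must play every card exactly once.

\paragraph{Tools.}
Lemma~\ref{lem:max} is a standard combination of an exponential supermartingale
with the usual bound on an expected maximum; see~\cite[Section~2.5]{BLM13} for
the latter. It takes the place of the compression arguments of~\cite{MN22}.
Singling out the elements whose weight passes a threshold is familiar from the
``heavy query'' arguments of cryptography, going back to Impagliazzo and
Rudich~\cite{IR89}. In Section~\ref{sec:universal} we use another common device,
which is to condition on a partition so as to obtain independent coordinates.

\section{Preliminaries}

We write $[n]=\{1,\dots,n\}$, and $\log$ is to base $2$. We use the estimate
$\sum_{s=k+1}^{n}1/s\le1+\ln\frac{n}{k+1}$, valid for $0\le k<n$.

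\begin{lemma}\label{lem:max}
For each $z\in\zo^m$ let $Y^z=\sum_t Y^z_t$ be a finite sum of random variables
with values in $[0,b]$, adapted to a filtration $(\cF^z_t)$. Suppose that
$\sum_t\E[Y^z_t\mid\cF^z_{t-1}]\le a$ always holds. Then for every $\lambda>0$,
\[
\E\max_z Y^z\le\frac{bm\ln2+\lambda a}{\ln(1+\lambda)}.
\]
In particular, $\lambda=1$ gives $\E\max_zY^z\le bm+a/\ln2$.
\end{lemma}

\begin{proof}
By scaling, assume $b=1$. Fix $z$ and let $\mu_t=\E[Y^z_t\mid\cF^z_{t-1}]$.
Since $(1+\lambda)^y\le1+\lambda y$ on $[0,1]$, we have
$\E[(1+\lambda)^{Y^z_t}\mid\cF^z_{t-1}]\le e^{\lambda\mu_t}$. So the product
$\prod_t(1+\lambda)^{Y_t^z}e^{-\lambda\mu_t}$ has expectation at most $1$, and
thus $\E(1+\lambda)^{Y^z}\le e^{\lambda a}$. By Jensen's inequality,
\[
(1+\lambda)^{\E\max_zY^z}\le\sum_z\E(1+\lambda)^{Y^z}\le2^me^{\lambda a}.
\qedhere
\]
\end{proof}

\section{The Card Guessing Game}\label{sec:game}

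The game has $n$ turns. In each turn the Dealer \emph{draws} a card of $[n]$
that he has not drawn before and keeps it hidden. The Guesser announces a card,
the drawn card is revealed, and she gets a point if the two agree.

\paragraph{Dealer.}
An adaptive Dealer may use private coins and all draws and guesses of earlier
turns. He sees neither the current guess nor the Guesser's memory or coins.

\paragraph{Guesser.}
The Guesser has a state in $\zo^m$. Her guess is a function of the state, and
her next state is a function of the state and the revealed card. Both functions
are arbitrary, and may also depend on the turn number and on her coins. Her
coins are independent of the Dealer's and do not count as memory. By averaging,
it suffices to prove our upper bounds for each fixed value of her coins.
\emph{So in all proofs the Guesser is deterministic.}

\paragraph{Two basic facts.}
First, if the Dealer draws from a uniformly shuffled pile, a guess made when $s$
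cards remain in it is correct with probability at most $1/s$. So a pile of $r$
cards yields at most $1+\ln r$ points in expectation.

Second, for $m\le n$ the Guesser can record which of the cards $1,\dots,m$ have
not appeared, and guess one of those at random~\cite{MN22}. Every Dealer has to
draw all $m$ of them, so her expected score is
$1+\frac12+\dots+\frac1m\ge\ln m$.

\medskip
All our Dealers begin with a uniform shuffle. We denote it by
$x_n,x_{n-1},\dots,x_1$, from top to bottom, so that $x_s$ is the $s$th card
from the bottom.

\section{Random-Shuffle Dealer}

This section is a warm-up, and is not needed for the main theorem. The Dealer
simply draws $x_n,\dots,x_1$.

\begin{proof}[Proof of Theorem~\ref{thm:random}]
We have already seen the bound $1+\ln n$. Let $\lambda>0$ and
$k=\lfloor n/(1+\lambda)\rfloor$. The first $n-k$ turns yield at most
$1+\ln(1+\lambda)$ points in expectation.

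For $z\in\zo^m$, let $Y^z$ be the score on $x_k,\dots,x_1$ of the Guesser
restarted from state $z$ after turn $n-k$. Her actual score on these cards is at
most $\max_zY^z$. For fixed $z$, her guess for $x_s$ is determined by
$x_k,\dots,x_{s+1}$. Given only those cards, $x_s$ is uniform among more than
$n-k$ values. So Lemma~\ref{lem:max} applies with $b=1$ and
$a=k/(n-k)\le1/\lambda$, and the expected score is at most
\[
1+\ln(1+\lambda)+\frac{m\ln2+1}{\ln(1+\lambda)}.
\]
Choose $\lambda$ so that $\ln(1+\lambda)=\sqrt{m\ln2+1}$.
\end{proof}

\section{Adaptive Dealer}

We define the Dealer in Section~\ref{sec:dealer}, bound the heat in
Section~\ref{sec:heat}, and deduce Theorem~\ref{thm:main} in
Sections~\ref{sec:correct} and~\ref{sec:analysis}. The universal Dealer is
treated separately in Section~\ref{sec:universal}.

\subsection{The Heat Dealer}\label{sec:dealer}

\begin{definition}[Heat Dealer $\cD_m$]\label{def:dealer}
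Let $k=\lfloor n/2\rfloor$. Every card in $[n]$ has a \emph{heat}, initially
$0$. A card is \emph{hot} if its heat is at least $1/m$, and \emph{cold}
otherwise. The Dealer shuffles and plays in three stages.
\begin{enumerate}
\item Draw $x_n,\dots,x_{k+1}$.
\item For $s=k,k-1,\dots,m+1$, perform \emph{step $s$}:
  \begin{itemize}
  \item If $x_s$ is hot, set it aside. No turn is played.
  \item If $x_s$ is cold, draw it and hear the guess $g$. If $g$ is cold, add
  $1/s$ to its heat, whether or not $g$ is still in the deck.
  \end{itemize}
\item Shuffle afresh all undrawn cards, including those set aside, and draw them
in order.
\end{enumerate}
\end{definition}

Stage~2 is empty if $m\ge k$. The Dealer makes $O(n)$ arithmetic operations on
rationals of polynomial length, so he is efficient.

Let $g_s$ be the guess that is \emph{pending} at step $s$, that is, the one the
Guesser's current state prescribes for the next turn. For $m<s\le k$, let $W_s$
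be the heat of $x_s$ at the end of step $s$. For the remaining $s\in[k]$, let
$W_s$ be the heat of $x_s$ at the end of Stage~2. Put $W=\sum_{s=1}^kW_s$, and
let $R$ be the number of cards set aside.

Heat is added only to cold cards, in amounts below $1/m$, and every card set
aside is hot. Therefore
\begin{equation}\label{eq:basic}
0\le W_s\le 2/m\qquad\text{and}\qquad R\le mW.
\end{equation}

\subsection{Upper Bound on the Heat}\label{sec:heat}

This is the only place where the memory bound is used.

\begin{claim}\label{clm:heat}
$\E W\le2+1/\ln2<3.5$.
\end{claim}

\begin{proof}
For $z\in\zo^m$, run Stage~2 on the same cards $x_k,\dots,x_1$, but with the
Guesser starting it in state $z$. Let $W^z_s$ and $W^z$ be the resulting values.
The real game is one of these runs, so $W\le\max_zW^z$.

Fix $z$. In this run, the heats before step $s$ and the pending guess $g_s$ are
determined by $x_k,\dots,x_{s+1}$. Hence $W^z_s=f_s(x_s)$, where the function
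$f_s\colon[n]\to[0,2/m]$ is determined by those cards. Explicitly, for $s>m$,
$f_s(c)$ is the heat of $c$ before step $s$, plus $1/s$ if $c=g_s$ and $c$ is
cold. For $s\le m$, it is the heat of $c$ at the end of Stage~2. Step $r$
creates at most $1/r$ heat, so $\sum_cf_s(c)\le\sum_{r=s}^k1/r$.

Now condition on $x_k,\dots,x_{s+1}$ only, and not on the cards of Stage~1. Then
$x_s$ is uniform among more than $n-k$ cards, and so
\[
\sum_{s=1}^k\E[W^z_s\mid x_k,\dots,x_{s+1}]
\le\frac1{n-k}\sum_{s=1}^k\sum_{r=s}^k\frac1r=\frac{k}{n-k}\le1.
\]
Apply Lemma~\ref{lem:max} with $a=1$, $b=2/m$ and $\lambda=1$.
\end{proof}

\subsection{Upper Bound on the Number of Correct Guesses}\label{sec:correct}

\begin{claim}\label{clm:score}
The expected score in Stage~2 is at most $2\,\E W$.
\end{claim}

\begin{proof}
Call step $s$ \emph{live} if, at its start, $g_s$ is cold and belongs to
$\{x_s,\dots,x_1\}$. This event and $g_s$ are both determined by
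$x_n,\dots,x_{s+1}$. Given those cards, step $s$ yields a point with probability
$1/s$ if it is live, and $0$ otherwise. So the expected score is
$\E\sum_{s\text{ live}}1/s$.

If a card is drawn at a live step $s$, then $1/s$ is added to the heat of some
$x_r$ with $r\le s$, and this amount is counted in $W_r$. Such steps contribute
at most $W$ to the sum. At every other live step a card is set aside. These
steps contribute at most $R/m$, which is at most $W$ by~\eqref{eq:basic}.
\end{proof}

\subsection{Analysis of the Heat Dealer}\label{sec:analysis}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
We add up the expected scores of the three stages.
\begin{itemize}
\item Stage~1 yields at most $\sum_{s=k+1}^n1/s\le(n-k)/(k+1)\le1$.
\item Stage~2 yields at most $7$, by Claims~\ref{clm:heat} and~\ref{clm:score}.
\item Stage~3 uses a fresh shuffle of at most $m+R\le m(1+W)$ cards. By Jensen's
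inequality it yields at most $1+\ln\big(m(1+\E W)\big)\le1+\ln m+\ln4.5$.
\end{itemize}
The total is at most $\ln m+9+\ln4.5<\ln m+11$.
\end{proof}

\subsection{Universal Dealer}\label{sec:universal}

A Dealer who does not know $m$ cannot set the threshold $1/m$. He can instead
withhold recently guessed cards for a short time, in the spirit of~\cite{MN22}.
Heat then appears only in the analysis. To keep the cards independent, he
withholds whole groups of them.

\begin{definition}[Universal Dealer]\label{def:universal}
Let $L=\lceil\log n\rceil\ge2$ and $k=\lfloor n/L\rfloor$. After shuffling, form
the \emph{groups} $P_i=\{x_s: s\equiv i\pmod k\}$ for $i\in[k]$. Each group has
at least $L$ cards.
\begin{enumerate}
\item Draw $x_n,\dots,x_{k+1}$. This leaves just the card $x_i$ in each group
$P_i$.
\item When $s\le k$ cards are left, call $P_i$ \emph{open} if $x_i$ is undrawn
and $P_i$ contains none of the last $\lfloor s/L\rfloor$ guesses. Only guesses
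made in Stage~2 count. Choose an open group $P_i$ uniformly at random and draw
$x_i$.
\end{enumerate}
\end{definition}

At least $s-s/L>0$ groups are open, so the strategy is well defined. It is
clearly efficient.

\begin{proof}[Proof of Theorem~\ref{thm:universal}]
Stage~1 yields at most $1+\ln L$ points in expectation. In Stage~2, given the
shuffle and the past, a guess can be correct only if it is the card $x_i$ of an
open group. In that case it is correct with probability at most
\begin{equation}\label{eq:open}
\frac1{s-s/L}\le\frac{1+2/L}{s}\le\frac2s.
\end{equation}
So the turns of Stage~2 with $s\le mL$ yield at most
$1+\ln(mL)+\frac2L(1+\ln n)\le\ln(mL)+4$.

In each turn of Stage~2 with $s>mL$, add $1/s$ to the heat of the guessed card
if its group is open at the start of the turn. Let $W$ be the total final heat
of $x_1,\dots,x_k$. By~\eqref{eq:open}, these turns yield at most $2\,\E W$. We
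show that $\E W\le3$. The three parts then sum to at most $\ln m+2\ln L+11$.

If a group is heated when $s'$ cards are left and again when $s<s'$ are left,
then $s'-s>\lfloor s/L\rfloor$, and so $s'>(1+1/L)s$. Hence the total heat of
any group is at most
\[
\frac1{mL}\sum_{j\ge0}(1+1/L)^{-j}=\frac{L+1}{mL}\le\frac2m.
\]

Condition on the sets $P_1,\dots,P_k$, and on the coins the Dealer uses to
choose groups. The cards $x_1,\dots,x_k$ are now independent, with $x_i$ uniform
in $P_i$. For $z\in\zo^m$, run Stage~2 with the Guesser starting in state $z$.
Let $Y^z_t$ be the heat of the card drawn in the $t$th turn of this run, at the
end of that turn. Its group is never heated again, so
$W\le\max_z\sum_tY^z_t$.

For fixed $z$, the cards drawn earlier in Stage~2 determine the group chosen in
turn $t$, the guess, and the heats at the end of that turn. Given those cards,
the card drawn is uniform in its group. So the conditional expectation of
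$Y^z_t$ is at most $1/L$ times the final heat of that group. Each group is
chosen once, so these conditional expectations sum to at most
$\frac1L\sum_{s=2}^k1/s\le(\ln n)/L\le\ln2$. Lemma~\ref{lem:max} with $a=\ln2$,
$b=2/m$ and $\lambda=1$ gives $\E W\le3$.
\end{proof}

\section{Discussion and Open Problems}

\subsection{One Moment of Forgetting}

The proof of Theorem~\ref{thm:main} uses the memory bound only between turns
$\lceil n/2\rceil$ and $\lceil n/2\rceil+1$. The theorem therefore also holds
for a Guesser who has unlimited memory at all other times, provided that she
carries only $m$ bits across the middle of the game.

\subsection{The Price of Universality}

Theorems~\ref{thm:main} and~\ref{thm:universal} differ by an additive
$2\ln\log n+O(1)$. We do not know whether some loss is necessary.

\begin{question}
Is there a single Dealer who, for every $m$, holds every $m$-bit Guesser to
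$\ln m+O(1)$ correct guesses in expectation?
\end{question}

\begin{thebibliography}{9}

\bibitem{BLM13}
S.~Boucheron, G.~Lugosi and P.~Massart.
\emph{Concentration Inequalities: A Nonasymptotic Theory of Independence}.
Oxford University Press, 2013.

\bibitem{CGS22}
A.~Chakrabarti, P.~Ghosh and M.~Stoeckl.
\emph{Adversarially Robust Coloring for Graph Streams}.
ITCS 2022. arXiv:2109.11130.

\bibitem{CS23}
A.~Chakrabarti and M.~Stoeckl.
\emph{Finding Missing Items Requires Strong Forms of Randomness}.
arXiv:2310.03634, 2023.

\bibitem{DG81}
P.~Diaconis and R.~Graham.
\emph{The Analysis of Sequential Experiments with Feedback to Subjects}.
Annals of Statistics 9 (1981), 3--23.

\bibitem{IR89}
R.~Impagliazzo and S.~Rudich.
\emph{Limits on the Provable Consequences of One-Way Permutations}.
STOC 1989.

\bibitem{MN22}
B.~Menuhin and M.~Naor.
\emph{Keep That Card in Mind: Card Guessing with Limited Memory}.
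ITCS 2022, LIPIcs 215, 107:1--107:28. arXiv:2107.03885.

\bibitem{MN25}
B.~Menuhin and M.~Naor.
\emph{Shuffling Cards When You Are of Very Little Brain: Low Memory Generation
of Permutations}. arXiv:2505.01287, 2025.

\bibitem{Spiro22}
S.~Spiro.
\emph{Online Card Games}.
Electronic Journal of Probability 27 (2022), 1--15.

\bibitem{Stoeckl23}
M.~Stoeckl.
\emph{Streaming Algorithms for the Missing Item Finding Problem}.
SODA 2023. arXiv:2211.05170.

\end{thebibliography}

\end{document}
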